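\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\ls}{\lambda_{\rm sing}}
\def\e{\varepsilon}

\begin{document}

\title[Degenerate Hamilton-Jacobi equations with drift]{Large time behavior of degenerate Hamilton-Jacobi equations with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t+\frac12|\sigma^TDu|^2-b\cdot Du=l$ when $\sigma$ is degenerate and the drift $b$ need not lie in its range. The Hamiltonian is then neither coercive nor strictly convex. For a controllable system, we solve the ergodic problem and prove that $u-\lambda t$ converges for every initial datum bounded from below, provided that the optimal mean cost $\lambda$ is reached neither at infinity nor by singular trajectories. Nothing else is assumed on the optimal regime. This settles the large time behavior for the control of acceleration and for all controllable linear systems with a coercive, possibly nonconvex, $C^1$ cost. Singular rest points are allowed when the two-point cost is continuous. Convergence may fail if $l$ is only Lipschitz continuous, or if a singular periodic orbit is optimal.
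\end{abstract}

\maketitle

\section{Introduction}

We study the limit $t\to+\infty$ in the Cauchy problem
\begin{equation}\label{cauchy}
\begin{cases}
u_t+\frac12|\sigma(x)^TDu|^2-b(x)\cdot Du=l(x) & \text{in } M\times(0,+\infty),\\
u(\cdot,0)=u_0 & \text{in } M,
\end{cases}
\end{equation}
where $M=\T^d\times\R^{N-d}$, $\T=\R/2\pi\Z$ and $0\le d\le N$. Throughout the paper,
\begin{align}
& b\in C^1(M;\R^N),\qquad \sigma\in C^1(M;\R^{N\times m}),\qquad 0\le l\in C(M),\label{reg}\\
& |b\cdot D\Psi|+|\sigma^TD\Psi|\le C_0\quad\text{for some proper function }0\le\Psi\in C^1(M).\label{growth}
\end{align}
Condition \eqref{growth} holds if $b$ and $\sigma$ grow at most linearly. The rank of $\sigma$ is arbitrary, and so is the growth of $l$ and $u_0$ from above. The example to keep in mind is the control of acceleration,
\begin{equation}\label{acc}
u_t+\tfrac12|D_yu|^2-y\cdot D_qu=l(q,y),\qquad x=(q,y)\in\T^d\times\R^d.
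\end{equation}

A \emph{trajectory} of duration $t$ is a pair $\gamma=(X,\alpha)$ with $\alpha\in L^2(0,t;\R^m)$ and $\dot X=b(X)+\sigma(X)\alpha$. Its cost is
$$
J(\gamma)=\int_0^tL(s)\,ds,\qquad L=\tfrac12|\alpha|^2+l(X).
$$
Let $h_t(x,z)\in[0,+\infty]$ be the least cost of a trajectory of duration $t$ from $x$ to $z$. By the solution of \eqref{cauchy} we mean the value function
\begin{equation}\label{value}
u(x,t)=\inf_{z\in M}\{h_t(x,z)+u_0(z)\},
\end{equation}
see Proposition~\ref{prop-cauchy}. The question is whether
\begin{equation}\label{goal}
u(x,t)-\lambda t\to v(x)\quad\text{locally uniformly in $M$ as } t\to+\infty,
\end{equation}
for some solution $(\lambda,v)$ of the ergodic problem
\begin{equation}\label{erg}
\tfrac12|\sigma(x)^TDv|^2-b(x)\cdot Dv=l(x)-\lambda\quad\text{in } M.
\end{equation}

For coercive and strictly convex Hamiltonians, \eqref{goal} goes back to Fathi~\cite{fathi}. See \cite{bs,ds} for extensions in the periodic case, \cite{br,ishii,ii} for the whole space and \cite{bz} for recent work in the Wasserstein space. A second approach, due to Namah and Roquejoffre~\cite{nr}, needs no strict convexity. It requires the Aubry set to consist of rest points, where the solution is monotone in time. Barles, Ley, Nguyen and Phan~\cite{blnp} carried it over to data of arbitrary growth, and it tolerates a drift which vanishes at these points, see for instance \cite{calderon}. Neither approach applies to \eqref{acc}. The Hamiltonian is affine and nonconstant along $\ker\sigma^T$ wherever $b$ is not in the range of $\sigma$. Moreover, if $l=(|y|^2-1)^2+V(q)$ with $0\le V<1$, it is cheaper to move than to rest.

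For such equations the available results are of a weaker kind. The limit of $u/t$ was studied by Arisawa~\cite{arisawa}. Bounds on the remainder, for autonomous control systems and second order variational problems, go back to Leizarowitz~\cite{lei} and Leizarowitz-Mizel~\cite{lm}. Agrachev and Lee~\cite{al} solve the ergodic problem on compact manifolds under conditions which make $h$ continuous, and Cannarsa and Mendico~\cite{cm} treat systems without drift in $\R^N$. For \eqref{acc}, Cardaliaguet and Mendico~\cite{cam} prove that $u/t$ converges. Because of the lack of small time controllability, they describe the limit through closed measures instead of \eqref{erg}. The full convergence \eqref{goal} is known for linear-quadratic problems~\cite{ekpz}, where the optimal regime is a steady state. To our knowledge it has remained open for \eqref{acc} and, more generally, when the drift leaves the range of $\sigma$ and the optimal regime is not at rest.
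\smallskip

To state our assumptions, let $\sigma_i$ denote the columns of $\sigma$. A trajectory is \emph{singular} if there is a nonzero solution of
\begin{equation}\label{adj}
\dot p=-\Big(Db(X)+\sum_i\alpha_iD\sigma_i(X)\Big)^Tp\quad\text{such that}\quad\sigma(X)^Tp\equiv0 .
\end{equation}
Every subarc of a singular trajectory is singular. If a class of trajectories is stable under taking subarcs, the infimum $\Lambda(t)$ of the costs of its members of duration $t$ is superadditive. Hence its \emph{minimal mean cost}
$$
\lim_{t\to+\infty}\frac{\Lambda(t)}t=\sup_{t>0}\frac{\Lambda(t)}t\in[0,+\infty]
$$
exists. From now on $\lambda$ is the minimal mean cost of all trajectories, and $\ls\ge\lambda$ that of the singular ones ($\ls=+\infty$ if there are none). We use the condition
\begin{equation}\label{gap}
\lambda<\liminf_{|x|\to+\infty}l(x),
\end{equation}
which is void if $d=N$ and is the analogue of the compactness assumption of \cite{blnp}. We combine it with one of the following:
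\begin{itemize}
\item[(I)] any two points of $M$ are joined by a trajectory, and $\lambda<\ls$;
\item[(II)] $h_t(x,z)$ is finite and continuous in $(x,z,t)\in M\times M\times(0,+\infty)$.
\end{itemize}

We begin with the stationary problem. Solutions are continuous viscosity solutions.

\begin{theorem}\label{thm-erg} (Ergodic problem)
Assume \eqref{gap}, and {\rm(I)} or {\rm(II)}.

\noindent(i) Equation \eqref{erg} has a solution bounded from below. This is false if $\lambda$ is replaced by any other constant.

\noindent(ii) Every solution bounded from below has compact sublevel sets, and the difference of two of them is bounded. They are locally Lipschitz continuous if {\rm(I)} holds and $l$ is locally Lipschitz continuous.
\end{theorem}

The next statement identifies \eqref{value} as the solution of the equation.

\begin{proposition}\label{prop-cauchy}
If $u_0\in C(M)$ is bounded from below, then \eqref{value} is the unique viscosity solution of \eqref{cauchy} in $C(M\times[0,+\infty))$ which is bounded from below on bounded time intervals.
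\end{proposition}

We call $u_0:M\to\R\cup\{+\infty\}$ \emph{admissible} if it is lower semicontinuous, bounded from below and not identically $+\infty$. Our main result is the following.

\begin{theorem}\label{thm-main} (Large time behavior when singular trajectories are not optimal)
Assume \eqref{gap}, {\rm(I)} and $l\in C^1(M)$. Then $h_t-\lambda t$ converges locally uniformly in $M\times M$ to a function $h_\infty$. For every admissible $u_0$, \eqref{goal} holds with
$$
v(x)=\min_{z\in M}\{h_\infty(x,z)+u_0(z)\},
$$
and $v$ is a solution of \eqref{erg} bounded from below.
\end{theorem}

A second result allows optimal trajectories to be singular near rest points. Let $\E$ be the set, possibly empty, of the points $x$ such that
$$
b(x)+\sigma(x)\alpha=0\quad\text{and}\quad\tfrac12|\alpha|^2+l(x)=\lambda\quad\text{for some }\alpha\in\R^m .
$$
Let $\lambda_\rho$ be the minimal mean cost of the singular trajectories which stay at distance at least $\rho$ from $\E$.

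\begin{theorem}\label{thm-rest} (Large time behavior with singular rest points)
Assume \eqref{gap}, {\rm(II)}, $l\in C^1(M)$ and $\lambda<\lambda_\rho$ for every $\rho>0$. Then the conclusions of Theorem~\ref{thm-main} hold.
\end{theorem}

In the two basic models, all the assumptions can be read on the data.

\begin{corollary}\label{cor-models}
Assume that $l$ has compact sublevel sets. The conclusions of Theorem~\ref{thm-main} hold in each of the following cases.

\noindent(i) $M=\R^N$, the system is $\dot X=AX+B\alpha$ with constant matrices such that ${\rm rank}\,(B,AB,\dots,A^{N-1}B)=N$, and $l\in C^1$.

\noindent(ii) $M=\T^n\times\R^n$ or $\R^n\times\R^n$, the system is $\dot q=y$, $\dot y=f(q,y)+\alpha$ with \eqref{reg}-\eqref{growth}, and $D_yl$ exists and is continuous. This includes \eqref{acc}.
\end{corollary}

Neither the differentiability of $l$ nor the assumption on singular trajectories can be removed.

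\begin{theorem}\label{thm-fail} (Failure of convergence)

\noindent(i) For \eqref{acc} with $d=1$, $l=|y-1|+|y-1|^2$ and $u_0=\sin q$, one has $u(q,1,t)=\sin(q+t)$.

\noindent(ii) Let $b,\sigma$ be smooth and let $\bar X$ be a periodic orbit of $b$, of minimal period $P>0$. Assume that, along $(\bar X,0)$, \eqref{adj} has a $P$-periodic solution with $p\cdot b(\bar X)\ne0$. Let $l$ vanish on the orbit and be bounded from below by a positive multiple of $\min\{1,{\rm dist}(\cdot,\bar X)^2\}$. Then, for some $u_0\in C_c^\infty(M)$, the function $t\mapsto u(\bar X(0),t)$ is periodic and nonconstant.
\end{theorem}

Some comments are in order. Theorem~\ref{thm-main} assumes no convexity of $l$ and no turnpike property, and the optimal regime need not be stationary or periodic. In Theorem~\ref{thm-rest}, the condition $\lambda<\lambda_\rho$ is automatic if $b$ vanishes on ${\rm argmin}\,l$, which is the situation of \cite{nr,blnp}. More generally, optimal rest points may coexist with optimal motions. Under \eqref{gap} and (II), with $l\in C^1$, convergence can thus fail only because of optimal singular trajectories which stay away from $\E$. Theorem~\ref{thm-fail}(ii) shows that this does happen, but we do not claim that every such trajectory prevents convergence. In case (II), Theorem~\ref{thm-erg} is close to \cite{lei,al} and its proof follows classical lines.
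\smallskip

Our use of \eqref{gap} parallels the localization argument of \cite[Section 4.1]{blnp}. There, the gap $\eta$ between the values of $l$ at infinity and the critical value makes $C+\eta t$ a subsolution far away. Its minimum with a stationary solution is a barrier which, together with a truncation from above, reduces arbitrary data bounded from below to a compact region. Lemma~\ref{lem-bounds}(i) plays a similar role along trajectories.

The new observation is that singular trajectories can be treated as a second infinity. The inequality $\lambda<\ls$ is a gap of the same kind, and it confines \emph{every} long enough piece of an optimal trajectory to a compact set of nonsingular arcs. On such an arc the duration can be changed in both directions with the ends fixed, by the implicit function argument behind the semiconcavity results of Cannarsa and Rifford~\cite{cr}. Spreading a given delay over all the arcs makes $u$ asymptotically concave in time, and a bounded concave function on $\R$ is constant. This replaces the change of speed by a factor close to $1$ used in \cite{ds,ishii,ii}, which does not preserve trajectories in our setting.
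\smallskip

Section~\ref{sec-cauchy} contains the estimates on the Cauchy problem, and the ergodic problem is solved in Section~\ref{sec-erg}. The convergence theorems are proved in Section~\ref{sec-cv}. Section~\ref{sec-ex} gives the examples and an application to receding horizon control. Two technical proofs are postponed to the appendices.

\section{The Cauchy problem}\label{sec-cauchy}

By \eqref{growth}, every trajectory satisfies
\begin{equation}\label{psi}
|\Psi(X(s'))-\Psi(X(s))|\le C_0\int_s^{s'}(1+|\alpha|)\qquad\text{for } s\le s',
\end{equation}
so there is no blow-up. We endow trajectories of a given duration with the uniform convergence of $X$ and the weak $L^2$ convergence of $\alpha$. Then $J$ is lower semicontinuous and, by \eqref{psi} and Ascoli's theorem,
\begin{equation}\label{compact}
\{\gamma: J(\gamma)\le R,\ X\text{ meets }K\}\ \text{ is compact for all compact $K$ and } R>0.
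\end{equation}
In particular, optimal trajectories exist for $h_t(x,z)$ and for $u(x,t)$ whenever these are finite and $u_0$ is admissible.

\begin{proof}[Proof of Proposition~\ref{prop-cauchy}]
Extend controls by $0$. For a fixed control, $J+u_0(X(t))$ is continuous in $(x,t)$, so $u$ is upper semicontinuous. It is lower semicontinuous by \eqref{compact}. The dynamic programming principle shows in the usual way that $u$ is a viscosity solution, see \cite{bcd,bd}. Uniqueness follows from Theorem~\ref{thm-comp}.
\end{proof}

The next lemma is proved in Appendix~\ref{app-pert}.

\begin{lemma}\label{lem-pert}
Let $\F$ be a compact set of nonsingular trajectories of duration $T$. There are $\e_0>0$ and a modulus $\omega$ with the following property. For $\gamma=(X,\alpha)\in\F$ and $e=(\xi,\zeta,\theta)\in\R^N\times\R^N\times\R$ with $|e|\le\e_0$, there is a trajectory $\gamma_e$ of duration $(1+\theta)T$ from $X(0)+\xi$ to $X(T)+\zeta$ such that
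$$
|J(\gamma_e)-J(\gamma)|\le\omega(|e|).
$$
If $l$ is locally Lipschitz continuous, $\omega$ is linear. If $l\in C^1$, then also, for a possibly different modulus,
\begin{equation}\label{second}
J(\gamma_e)+J(\gamma_{-e})-2J(\gamma)\le|e|\,\omega(|e|).
\end{equation}
\end{lemma}

From here until the end of Section~\ref{sec-cv}, we assume \eqref{gap}, and (I) or (II). By iteration, a closed trajectory of duration $\tau$ costs at least $\lambda\tau$. Since closed trajectories exist, $\lambda$ is finite. We fix $\eta>0$ such that
$$
K_0=\{x\in M: l(x)\le\lambda+\eta\}
$$
is compact. For a trajectory of duration $t$, let $t_{\rm out}$ be the time spent before its first visit and after its last visit to $K_0$, with $t_{\rm out}=t$ if there is no visit.

\begin{lemma}\label{lem-bounds}
(i) There is $C_1$ such that every trajectory of duration $t$ satisfies
$$
J(\gamma)\ge\lambda t+\eta\,t_{\rm out}-C_1 .
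$$
(ii) For every compact $K$, $h_t(x,z)-\lambda t$ is bounded from above for $x,z\in K$ and $t$ large.
\end{lemma}

\begin{proof}
We first show that, for every compact $K$, there are $T_K,C_K>0$ such that
\begin{equation}\label{rough}
h_t(x,z)\le C_Kt\qquad\text{for } x,z\in K,\ t\ge T_K .
\end{equation}
In case (II), it suffices to cut $[0,t]$ into intervals of length between $1$ and $2$.

In case (I), there is a nonsingular trajectory because $\lambda<\ls$. Passing through it, we can join any two points by a nonsingular trajectory. Fix $o\in M$. Lemma~\ref{lem-pert}, applied to a single nonsingular loop at $o$, gives loops at $o$ of bounded cost whose durations fill an interval. Concatenating them, we get loops of every large duration $t$ and of cost $O(t)$. By the same lemma, each point has a neighborhood whose points can be joined to $o$, and from $o$, with bounded duration and cost. A finite covering of $K$ and the insertion of a loop give \eqref{rough}.

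(i) During the time $t_{\rm out}$ we have $L\ge\lambda+\eta$. The remaining middle part, if any, has both ends in $K_0$. By \eqref{rough} it can be closed at a bounded cost $C_1$. Hence it costs at least $\lambda(t-t_{\rm out})-C_1$.

(ii) We may assume $K\supset K_0$. Let $t$ be large and $t'=t-2T_K$. Since $\lambda$ is the supremum of $\Lambda(s)/s$, some trajectory of duration $t'$ costs at most $\lambda t'+1$. By (i), it satisfies $t_{\rm out}\le(C_1+1)/\eta<t'$. We keep its middle part and connect it to $x$ and $z$ by \eqref{rough}, with the durations $T_K$ and $T_K+t_{\rm out}$.
\end{proof}

We say that a trajectory of duration $t$ is \emph{$A$-cheap} if $J(\gamma)\le\lambda t+A$, and we denote the set of these by $\F(t,A)$. For $\varphi$ bounded from below, we set
$$
S_t\varphi(x)=\inf_{z\in M}\{h_t(x,z)-\lambda t+\varphi(z)\}.
$$
This is an order preserving semigroup which commutes with infima.

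\begin{lemma}\label{lem-loc}
Let $A>0$ and let $K$ be compact.

\noindent(i) Every subarc of an $A$-cheap trajectory is $(A+2C_1)$-cheap.

\noindent(ii) For $T$ large, $\F(T,A)$ is compact. In case {\rm(I)}, it contains no singular trajectory for $T$ large.

\noindent(iii) The $A$-cheap trajectories starting in $K$, of any duration, stay in a fixed compact set.

\noindent(iv) There is a compact $K'$, depending only on $K$ and $A$, such that
$$
S_t\varphi(x)\le S_t\psi(x)+\sup_{K'}(\varphi-\psi)
$$
whenever $x\in K$, $t\ge0$, $\psi\ge-A$, $S_t\psi(x)\le A$ and $\varphi,\psi$ are finite on $K'$.
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem-bounds}(i) to the two complementary arcs.

For (ii), if $\eta T\ge A$, every member of $\F(T,A)$ meets $K_0$, and \eqref{compact} applies. If $\lambda<\ls$, singular trajectories of large duration $T$ cost more than $\lambda T+A$.

For (iii), fix $T$ such that $\F(T,A+2C_1)$ is compact. By (i), an $A$-cheap trajectory of duration at least $T$ is covered by members of this set. The shorter ones have bounded cost and we use \eqref{psi}.

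For (iv), the trajectories which are optimal up to $1$ for $S_t\psi(x)$ are $(2A+1)$-cheap. By (iii) they end in a fixed compact set $K'$, and we use them as competitors for $S_t\varphi(x)$.
\end{proof}

We now fix an admissible $u_0$ and write
$$
U(x,t)=u(x,t)-\lambda t=S_tu_0(x).
$$
By Lemma~\ref{lem-bounds}(i), $U\ge\inf u_0-C_1$.

\begin{lemma}\label{lem-equi}
For every compact $K$, there are $t_K,A>0$ and a compact $K'$ such that:

\noindent(i) $h_t(x,z)-\lambda t$ is bounded and uniformly continuous on $K\times K\times[t_K,+\infty)$.

\noindent(ii) For $x\in K$ and $t\ge t_K$, the optimal trajectories for $u(x,t)$ are $A$-cheap and stay in $K'$. In particular,
\begin{equation}\label{minK}
U(x,t)=\min_{z\in K'}\{h_t(x,z)-\lambda t+u_0(z)\}.
\end{equation}
(iii) $U$ is bounded and uniformly continuous on $K\times[t_K,+\infty)$. It is Lipschitz continuous there if {\rm(I)} holds and $l$ is locally Lipschitz continuous.
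\end{lemma}

\begin{proof}
(i) The bounds are given by Lemma~\ref{lem-bounds}. Let $x,z$ lie in a compact neighborhood of $K$ and let $t$ be large. An optimal trajectory for $h_t(x,z)$ is $A$-cheap, with $A$ independent of $x,z,t$.

In case (I), its first and last subarcs of a suitable fixed duration $T$ belong to a compact set of nonsingular trajectories, by Lemma~\ref{lem-loc}. We apply Lemma~\ref{lem-pert} to the first one with $e=(\xi,0,\delta/T)$ and to the last one with $e=(0,\zeta,0)$. In case (II), we replace the first and last subarcs of duration $1$, using Lemma~\ref{lem-loc}(iii) and the uniform continuity of $h$ on compact sets. In both cases, for small $\xi,\zeta,\delta$ and some modulus $\omega$,
$$
h_{t+\delta}(x+\xi,z+\zeta)\le h_t(x,z)+\omega(|\xi|+|\zeta|+|\delta|).
$$
Exchanging the two points gives (i). In case (I), $\omega$ is linear if $l$ is locally Lipschitz continuous.

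(ii) Choose $z_0$ with $u_0(z_0)<+\infty$. Lemma~\ref{lem-bounds}(ii), applied to $K\cup\{z_0\}$, bounds $U$ from above on $K$ for large $t$. Since $u_0$ is bounded from below, the optimal trajectories are $A$-cheap for some $A$, and Lemma~\ref{lem-loc}(iii) applies.

(iii) follows from \eqref{minK} and from (i) for $K\cup K'$, after increasing $t_K$.
\end{proof}

\section{The ergodic problem}\label{sec-erg}

By Proposition~\ref{prop-cauchy}, a continuous function $v$ bounded from below solves \eqref{erg} if and only if $S_tv=v$ for all $t\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm-erg}]
(i) Take $u_0=0$ and let $v_\tau=\inf_{t\ge\tau}U(\cdot,t)\ge-C_1$. By Lemma~\ref{lem-equi}, $v_\tau$ increases locally uniformly to a continuous function $v$ as $\tau\to+\infty$. Moreover $S_tv_\tau=v_{\tau+t}\le v$. On a compact set $K$, Lemma~\ref{lem-loc}(iv) gives
$$
v_{\tau+t}\le S_tv\le v_{\tau+t}+\sup_{K'}(v-v_\tau),
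$$
with $K'$ independent of $\tau$. Hence $S_tv=v$.

Now let $v$ be bounded from below and solve \eqref{erg} with a constant $\lambda'$. By Proposition~\ref{prop-cauchy}, $S_tv=v+(\lambda'-\lambda)t$. This is locally bounded as $t\to+\infty$ by Lemma~\ref{lem-equi}, so $\lambda'=\lambda$.

(ii) Let $v$ be a solution bounded from below. Its regularity follows from Lemma~\ref{lem-equi}(iii). Let $x\in M$ and $\eta t>v(x)-\inf v$. An optimal trajectory for $S_tv(x)=v(x)$ must meet $K_0$. If $s$ is the first such time, then
$$
v(x)=\int_0^s(L-\lambda)+v(X(s))\ge\int_0^s\big(\eta+\tfrac12|\alpha|^2\big)+\inf v .
$$
With \eqref{psi}, this gives $v\ge\kappa\Psi-C$ for some constants $\kappa,C>0$. Any other solution $\tilde v$ bounded from below satisfies $\tilde v(x)\le\int_0^s(L-\lambda)+\tilde v(X(s))$. Therefore $\tilde v-v\le\max_{K_0}(\tilde v-v)$ in $M$, and we may exchange $v$ and $\tilde v$.
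\end{proof}

\section{Large time behavior of solutions}\label{sec-cv}

We call \emph{limit profile} any locally uniform limit on $M\times\R$,
$$
w(x,s)=\lim_{j\to\infty}U(x,t_j+s),\qquad t_j\to+\infty .
$$
By Lemma~\ref{lem-equi} and Ascoli's theorem, limit profiles exist, and $w(x,\cdot)$ is continuous and bounded on $\R$ for each $x$. Both theorems rest on the following two lemmas.

\begin{lemma}\label{lem-stat}
If some limit profile $w(x,s)=v(x)$ does not depend on $s$, then $v$ is a solution of \eqref{erg} bounded from below, and \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $K$ be compact and $U_j=U(\cdot,t_j)$. Choose $A$ such that $U\ge-A$ everywhere and $U\le A$ on $K$ for large times. Then $v\ge-A$ in $M$ and $v\le A$ on $K$. Let $K'$ be given by Lemma~\ref{lem-loc}(iv) and set $\e_j=\sup_{K'}|U_j-v|$, so that $\e_j\to0$.

Since $S_sU_j=U(\cdot,t_j+s)$, that lemma with $\psi=U_j$ gives, for large $j$,
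$$
S_sv\le U(\cdot,t_j+s)+\e_j\qquad\text{on $K$, for all } s\ge0 .
$$
Letting $j\to\infty$, we get $S_sv\le v\le A$ on $K$. We can thus also apply the lemma with $\psi=v$, and obtain
$$
\sup_K|U(\cdot,t_j+s)-S_sv|\le\e_j\qquad\text{for all } s\ge0 .
$$
For fixed $s$, the limit $j\to\infty$ shows that $S_sv=v$. The same inequality then reads $\sup_K|U(\cdot,t)-v|\le\e_j$ for all $t\ge t_j$.
\end{proof}

\begin{lemma}\label{lem-stretch}
Let $l\in C^1$ and let $\F,T,\e_0,\omega$ be as in Lemma~\ref{lem-pert}. Assume that an optimal trajectory for $u(x,t)$ has $n$ nonoverlapping subarcs in $\F$. Then, for $0<\delta\le\e_0nT$,
\begin{equation}\label{concave}
U(x,t+\delta)+U(x,t-\delta)-2U(x,t)\le\frac\delta T\,\omega\Big(\frac\delta{nT}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=\delta/(nT)$ and $e=(0,0,\theta)$. Replace each of the $n$ subarcs $\gamma$ by $\gamma_e$ and leave the rest of the trajectory unchanged. The subarcs keep their ends, so we obtain a trajectory of duration $t+\delta$ with the same initial and final points. Using $\gamma_{-e}$ instead gives one of duration $t-\delta$. By \eqref{second}, the sum of their costs exceeds twice the original cost by at most $n\theta\,\omega(\theta)$. The terms in $\lambda$ cancel in the second difference.
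\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Fix $x\in M$. By Lemma~\ref{lem-equi}, the optimal trajectories for $u(x,t)$ are $A$-cheap for large $t$. By Lemma~\ref{lem-loc}, there is $T$ such that $\F=\F(T,A+2C_1)$ is compact, has no singular member, and contains all their subarcs of duration $T$. Hence \eqref{concave} holds with $n=\lfloor t/T\rfloor$. For fixed $\delta$, its right-hand side tends to $0$ as $t\to+\infty$. Every limit profile therefore satisfies
$$
w(x,s+\delta)+w(x,s-\delta)\le2w(x,s)\qquad\text{for all } s\in\R,\ \delta>0 .
$$
The function $w(x,\cdot)$ is concave and bounded on $\R$, hence constant. Lemma~\ref{lem-stat} gives \eqref{goal}.

It remains to identify the limit. The datum equal to $0$ at $z$ and to $+\infty$ elsewhere is admissible. Thus $h_t(x,z)-\lambda t$ has a limit $h_\infty(x,z)$, and the convergence is locally uniform by Lemma~\ref{lem-equi}(i). From \eqref{value} we get $v(x)\le h_\infty(x,z)+u_0(z)$ for all $z$. Passing to the limit in \eqref{minK} shows that equality holds for some $z\in K'$.\hfill$\Box$

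\begin{remark}
If $b,\sigma,l$ have locally Lipschitz continuous derivatives, the proof in Appendix~\ref{app-pert} gives a linear modulus in \eqref{second}. By \eqref{concave}, $s\mapsto U(x,s)-C(s-t)^2/t$ is then concave on $[t/2,2t]$ for large $t$. It is also bounded for $|s-t|\le\sqrt t$. Hence $|u_t-\lambda|\le C_K/\sqrt t$ almost everywhere, for $x$ in a compact set $K$ and $t$ large.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-rest}}
Fix $x\in M$, $\delta>0$ and $\rho>0$. For large $t$, let $(X,\alpha)$ be optimal for $u(x,t)$. It is $A$-cheap and stays in a compact set $K'$, which we may assume to contain $K_0\supset\E$. Neither $A$ nor $K'$ depends on $t$ or $\rho$. Let $\omega_1$ be a modulus of continuity of $h_1$ on $K'\times K'$.

\smallskip
\noindent\emph{1st case: $|X(s)-x_*|<\rho$ for some $s\in[1,t-1]$ and $x_*\in\E$.}
We replace the subarc on $[s-1,s+1]$ by three pieces: an optimal arc of duration $1$ from $X(s-1)$ to $x_*$, a rest of duration $\delta$ at $x_*$, and an optimal arc of duration $1$ from $x_*$ to $X(s+1)$. The rest costs $\lambda\delta$, so
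$$
U(x,t+\delta)\le U(x,t)+2\omega_1(\rho).
$$

\noindent\emph{2nd case: $X$ stays at distance at least $\rho$ from $\E$ on $[1,t-1]$.}
Let $\F$ be the set of the members of $\F(T,A+2C_1)$ which stay at distance at least $\rho$ from $\E$. For $T$ large, depending on $\rho$ but not on $t$, $\F$ is compact. It has no singular member, because $\lambda<\lambda_\rho$. Hence \eqref{concave} holds with $n=\lfloor(t-2)/T\rfloor$.
\smallskip

Let $w$ be a limit profile and $D(s)=w(x,s+\delta)-w(x,s)$. We apply the alternative with $t=t_j+s$, let $j\to\infty$ and then $\rho\to0$. This shows that, for every $s\in\R$,
$$
D(s)\le0\qquad\text{or}\qquad D(s)\le D(s-\delta).
$$
If $D(s)>0$, then by induction $D(s-k\delta)\ge D(s)$ for all integers $k\ge1$. This contradicts the boundedness of $w(x,\cdot)$. So $w$ is nonincreasing in time.

By Lemma~\ref{lem-equi}(iii), $w(\cdot,\cdot+k)$ then converges locally uniformly, as $k\to\infty$, to a function of $x$ alone. A diagonal argument shows that this function is a limit profile, and Lemma~\ref{lem-stat} gives \eqref{goal}. The limit is identified as in the proof of Theorem~\ref{thm-main}.\hfill$\Box$

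\section{Examples and an application to optimal control}\label{sec-ex}

\subsection{Proof of Corollary~\ref{cor-models}}
In case (i), the rank condition implies that any two points can be joined. It also implies that $B^Te^{-sA^T}p_0$ cannot vanish on an interval unless $p_0=0$. So $\ls=+\infty$ and Theorem~\ref{thm-main} applies.

In case (ii), every smooth curve $q$ defines a trajectory, so any two points can be joined. If $p=(p_q,p_y)$ satisfies \eqref{adj}, then $p_y\equiv0$, and the equation $\dot p_y=-p_q-(D_yf)^Tp_y$ gives $p_q\equiv0$. Again $\ls=+\infty$, and (I) holds.

The proof of Theorem~\ref{thm-main} used $l\in C^1$ only through \eqref{second} with $e=(0,0,\theta)$. Here we can obtain this inequality without moving the curve $q$. Fix $\chi\in C_c^\infty(0,T)$ with integral $T$. Introduce the new time $s+\theta\int_0^s\chi$ and set $r=(1+\theta\chi)^{-1}$. The reparametrized curve has duration $(1+\theta)T$, velocity $ry$, the same ends in $M$, and control
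$$
\alpha_\theta=r^2\big(\alpha+f(q,y)\big)+r\dot r\,y-f(q,ry).
$$
Its cost is
$$
\int_0^T\Big(\tfrac12|\alpha_\theta|^2+l(q,ry)\Big)(1+\theta\chi)\,ds .
$$
On a compact set of trajectories, $(q,y)$ is uniformly bounded and $\alpha$ is bounded in $L^2$. Since $l$, $D_yl$ and $D_yf$ are continuous, these costs are $C^1$ functions of $\theta$ near $0$ with equicontinuous derivatives. This gives \eqref{second}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm-fail}}
(i) A trajectory starting from $(q_0,1)$ satisfies, after lifting $q$ to $\R$,
$$
|q(t)-q_0-t|\le\int_0^t|y-1|\le J(\gamma).
$$
Hence $J(\gamma)+\sin q(t)\ge\sin(q_0+t)$, with equality for $\alpha=0$.

(ii) By \eqref{adj}, $p\cdot b(\bar X)$ is constant, and we normalize it to $1$. Let $\pi$ be a smooth map from a tubular neighborhood of the orbit to $\R/P\Z$ with $\pi(\bar X(s))=s$. Define there
$$
\phi(x)=\pi(x)+p(\pi(x))\cdot\big(x-\bar X(\pi(x))\big)\in\R/P\Z .
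$$
Then $\phi(\bar X(s))=s$ and $D\phi(\bar X(s))=p(s)$. On the orbit we have $\sigma^TD\phi=0$, $b\cdot D\phi=1$ and
$$
D(b\cdot D\phi)=Db^Tp+D^2\phi\,b=Db^Tp+\dot p=0 .
$$
With $\varrho=\min\{1,{\rm dist}(\cdot,\bar X)\}$, it follows that $b\cdot D\phi=1+O(\varrho^2)$ and $\sigma^TD\phi=O(\varrho)$.

Let $\chi$ be a smooth cut-off function, supported in the neighborhood and equal to $1$ near the orbit. Set
$$
W(x,t)=\e\,\chi(x)\sin\Big(\frac{2\pi}P\big(\phi(x)+t\big)\Big),\qquad u_0=W(\cdot,0).
$$
Then $W_t-b\cdot DW=O(\e\varrho^2)$ and $|\sigma^TDW|^2=O(\e^2\varrho^2)$. For small $\e>0$, $W$ is thus a classical subsolution of \eqref{cauchy}. Along any trajectory, $\frac d{ds}W(X(s),t-s)\ge-L(s)$, so $W\le u$. On the other hand, following the orbit costs nothing, so
$$
u(\bar X(0),t)\le u_0(\bar X(t))=W(\bar X(0),t).
$$
We conclude that $u(\bar X(0),t)=\e\sin(2\pi t/P)$.\hfill$\Box$

\subsection{Two systems with singular trajectories}
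On $\T\times\R^2$, consider
$$
\dot q=1+y_1\alpha_2,\qquad\dot y=\alpha,\qquad l=|y|^2 .
$$
In a frame moving with the drift, this is the Heisenberg system, so (II) holds by the Chow-Rashevskii theorem. Condition \eqref{gap} holds and $\E=\emptyset$. Theorem~\ref{thm-fail}(ii) applies to the orbit $\{y=0\}$ with $p=(1,0,0)$. Thus analytic data and the continuity of $h$ do not imply convergence.

On $\T\times\R$, consider now $\dot q=1+y^2$, $\dot y=\alpha$, with a smooth $l\ge0$ having compact sublevel sets. Any two points can be joined, since one can wait on $\{y=0\}$ to adjust $q$. The singular trajectories are exactly those with $y\equiv0$, so $\ls$ is the mean value of $l(\cdot,0)$. For $l=y^2$, convergence fails by Theorem~\ref{thm-fail}(ii). Suppose instead that $g=\partial_yl(\cdot,0)$ is not identically zero. The closed curve $y=-\e g(q)$ has duration $2\pi+O(\e^2)$ and cost $2\pi\ls-\e\int_\T g^2+O(\e^2)$. Hence $\lambda<\ls$, and Theorem~\ref{thm-main} applies.

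\subsection{Receding horizon control}
Fix a sampling time $\delta>0$ and a horizon $t>\delta$. Starting from $x_k$, follow an optimal trajectory $(X_k,\alpha_k)$ for $u(x_k,t)$ during the time $\delta$, set $x_{k+1}=X_k(\delta)$, and repeat. In discrete time, this scheme is nearly optimal under a turnpike assumption~\cite{grune}, but it may fail when the optimal regime is periodic~\cite{mg}. In our setting the optimal regime plays no role, and one may take $u_0=0$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm-main} or of Theorem~\ref{thm-rest}, let $x_0\in M$ and $\e>0$. For every large enough horizon $t$, the resulting trajectory is bounded and its long run mean cost is at most $\lambda+\e$.
\end{corollary}

\begin{proof}
We may assume $\e\le\eta$. Let $v$ be the limit in \eqref{goal} and let
$$
R=\max\Big\{v(x_0),\ \max_{K_0}v+(\lambda+\eta)\delta\Big\}.
$$
The set $K=\{v\le R\}$ is compact by Theorem~\ref{thm-erg}. Let $K'$ and $t_K$ be given by Lemma~\ref{lem-equi}. Take $t\ge t_K$ so large that $|U(\cdot,\tau)-v|\le\e\delta/2$ on $K'$ for all $\tau\ge t-\delta$. If $x_k\in K$, dynamic programming gives, with $L_k$ the running cost along $(X_k,\alpha_k)$,
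\begin{equation}\label{mpc}
v(x_{k+1})\le v(X_k(s))-\int_s^\delta(L_k-\lambda)+\e\delta\qquad\text{for } 0\le s\le\delta .
\end{equation}
If $X_k(s)\in K_0$ for some $s\le\delta$, this yields $v(x_{k+1})\le R$. Otherwise $L_k-\lambda\ge\eta\ge\e$ on $[0,\delta]$, and $v(x_{k+1})\le v(x_k)$. By induction, $x_k\in K$ for all $k$, so the trajectory stays in $K'$. Summing \eqref{mpc} with $s=0$, we find that the first $n$ steps cost at most $n\delta(\lambda+\e)+v(x_0)-\inf v$.
\end{proof}

\appendix

\section{Comparison principle}

The proof combines a truncation from above, in the spirit of \cite{blnp}, with the convexity argument of \cite{dl}.

\begin{theorem}\label{thm-comp}
Let $u_1,u_2\in C(M\times[0,\tau))$ be a subsolution and a supersolution of the equation in \eqref{cauchy}. If $u_2$ is bounded from below and $u_1(\cdot,0)\le u_2(\cdot,0)$, then $u_1\le u_2$.
\end{theorem}

\begin{proof}
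Adding a constant, we assume $u_2\ge0$. Let $k>0$, and let $\beta(r)=r$ for $r\le k$ and $\beta(r)=k+1-e^{k-r}$ for $r\ge k$. Since $0<\beta'\le1$ and $l\ge0$, the function $w=\beta(u_1)$ is a subsolution, and it is bounded from above. Let $0<\mu<1$, $\nu>0$ and $C>C_0+C_0^2/2$. It suffices to prove that
$$
\tilde w:=\mu w-(1-\mu)(\Psi+Ct)-\frac\nu{\tau-t}\le u_2,
$$
since we can then let $\nu\to0$, $\mu\to1$ and $k\to+\infty$.

The inequality holds at $t=0$. Suppose that it fails somewhere. Then
$$
\tilde w(x,t)-u_2(z,s)-\frac{|x-z|^2+|t-s|^2}\e
$$
has maximum points which stay in a compact set and satisfy $t,s>0$ for small $\e$, and $|x-z|^2/\e\to0$. Let $p=2(x-z)/\e$, $a=2(t-s)/\e$ and $p'=p+(1-\mu)D\Psi(x)$. The viscosity inequalities give
\begin{align*}
a+(1-\mu)C+\frac1{2\mu}|\sigma(x)^Tp'|^2-b(x)\cdot p'&\le l(x),\\
a+\frac12|\sigma(z)^Tp|^2-b(z)\cdot p&\ge l(z).
\end{align*}
Since $|x-z||p|\to0$, \eqref{growth} shows that both $|\sigma(x)^Tp'-\sigma(z)^Tp|$ and $|b(x)\cdot p'-b(z)\cdot p|$ are at most $(1-\mu)C_0+o(1)$. By convexity,
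$$
|\sigma(z)^Tp|^2\le\frac1\mu|\sigma(x)^Tp'|^2+(1-\mu)C_0^2+o(1).
$$
Subtracting the two inequalities and letting $\e\to0$, we get $C\le C_0+C_0^2/2$, a contradiction.
\end{proof}

\section{Perturbation of nonsingular trajectories}\label{app-pert}

\begin{proof}[Proof of Lemma~\ref{lem-pert}]
For $\gamma=(X,\alpha)\in\F$, set $G=Db(X)+\sum_i\alpha_iD\sigma_i(X)$. Let $R$ solve $\dot R=-RG$ with $R(T)=I$, and define
$$
B(s)=\sigma(X(s))^TR(s)^T,\qquad Q=\int_0^TB^TB\,ds .
$$
The solutions of the differential equation in \eqref{adj} are $p=R^Tp(T)$, and $Qp(T)\cdot p(T)=\int_0^T|\sigma(X)^Tp|^2$. So $Q$ is invertible because $\gamma$ is nonsingular. If $\gamma_n\to\gamma$, then $G_n\to G$ weakly in $L^2$, and hence $R_n\to R$ and $B_n\to B$ uniformly. By compactness, $\|B\|_\infty$ and $|Q^{-1}|$ are bounded on $\F$.

For small $(\xi,\theta,k)\in\R^N\times\R\times\R^N$, let $Y$ solve
$$
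\dot Y=(1+\theta)\big(b(Y)+\sigma(Y)(\alpha+Bk)\big)\ \text{ on }[0,T],\qquad Y(0)=X(0)+\xi .
$$
By \eqref{psi}, $Y$ stays in a compact set independent of $\gamma$, on which $Db$ and $D\sigma$ are uniformly continuous. The map $(\xi,\theta,k)\mapsto Y\in C([0,T])$ is $C^1$, and its derivatives solve the linearized equation. Since $\alpha$ is bounded in $L^1$, the coefficients of that equation are bounded in $L^1(0,T)$. They also depend continuously on $(\xi,\theta,k)$ in $L^1(0,T)$, with a modulus independent of $\gamma$. By Gronwall's lemma, the differentials of these maps are bounded and equicontinuous, uniformly for $\gamma\in\F$.

At the origin, $Y=X$ and
$$
\partial_kY(T)=\int_0^TR\,\sigma(X)B\,ds=Q .
$$
The implicit function theorem therefore applies with uniform constants. It gives $\e_0>0$ and $C^1$ maps $e\mapsto k(e)$ on $\{|e|\le\e_0\}$ such that $k(0)=0$ and $Y(T)=X(T)+\zeta$. Their differentials are again bounded and equicontinuous, uniformly in $\gamma$.

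Let $\gamma_e$ be the pair $(Y,\alpha+Bk(e))$ evaluated at time $s/(1+\theta)$. It is a trajectory with the required duration and ends, and
$$
J(\gamma_e)=(1+\theta)\int_0^T\Big(\tfrac12|\alpha+Bk(e)|^2+l(Y)\Big)ds .
$$
As $\alpha$ is bounded in $L^2$, these functions of $e$ are equicontinuous for $\gamma\in\F$. They are uniformly Lipschitz continuous if $l$ is locally Lipschitz continuous. If $l\in C^1$, they have equicontinuous differentials, and Taylor's formula gives \eqref{second}.
\end{proof}

\end{document}
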